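# $W^+W^-$ production with a longitudinal $W$ in the large extra dimension model at next-to-next-to-leading order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

We carry the QCD prediction for hadronic $W^+W^-$ production in the ADD model beyond next-to-leading order, including the interference with the Standard Model. We consider pairs of invariant mass $Q$ in which one boson is longitudinal. For massless quarks we derive an identity, valid at every order in $\alpha_s$, which makes the interference proportional to $m_W^2$. At leading power in $m_W^2/Q^2$, the whole excess over the Standard Model is then a known multiple of the dilepton excess. This gives its invariant mass distribution at NNLO in all partonic channels. The top Yukawa coupling produces the only unsuppressed correction. We obtain its gluon fusion amplitude in the spin-2 channel in closed form through two loops at high energy, together with the soft-virtual cross section. The interference for two transverse bosons remains known only at NLO.

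## 1 Introduction

The model of Arkani-Hamed, Dimopoulos and Dvali (ADD) [1] addresses the hierarchy problem by letting gravity propagate in $d$ large extra dimensions. Its Kaluza-Klein (KK) gravitons couple to the energy momentum tensor of the Standard Model (SM). Their exchange enters amplitudes through one complex function,

$$
\mathcal G(Q^2)=-\frac{\kappa^2}{4}\sum_n\frac1{Q^2-m_n^2+i0}\,,\tag{1}
$$

which contains all dependence on $d$, the fundamental scale and the cutoff [2]. We leave $\mathcal G$ arbitrary and keep only spin-2 exchange.

Agarwal, Ravindran, Tiwari and Tripathi [3] computed $W^+W^-$ production in this model at next-to-leading order (NLO) and found $K$ factors between 1.55 and 1.98. Bai et al. [4] repeated the calculation with a massive top quark and reported numerical differences. Frederix et al. [5] matched the NLO result to a parton shower. We know of no prediction for this process beyond NLO.

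Dilepton production is further advanced. Its graviton term is known at next-to-next-to-leading order (NNLO), first near threshold [6] and then completely [7]. That suffices for the mass distribution, because the SM amplitude has angular momentum $J=1$ and its interference with the graviton integrates to zero [8]. The graviton term carries over to other final states, as noted in [7]. The obstacle for $W$ pairs is quark exchange, which has a $J=2$ component. The NNLO interference therefore appears to need two-loop boxes and double real emission.

We show that neither is needed, up to power corrections, if one boson is longitudinal and the quarks are massless. The mechanism is known at tree level. It can be seen in the helicity amplitudes of [9] and in the Goldstone equivalence theorem [10], and Degrande and Li [11] discussed non-interference from angular momentum for dimension-8 operators. Our new results are the exact finite-mass identity at all orders, the NNLO prediction that follows from it, and the two-loop top quark interference. For the last we use the $gg\to hh$ amplitude of Davies, Mishima, Steinhauser and Wellmann [12].

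Section 2 treats the Born term, the radiative corrections and the top quark in turn. Section 3 gives the distributions and states their accuracy. The two-loop integrals are collected in the appendix.

## 2 Next-to-next-to-leading-order Computation

The parton process is

$$
a(p_1)+b(p_2)\to W^+(k_1)+W^-(k_2)+X ,
$$

where $X$ is any state of partons. We write $m=m_W$, $q=k_1+k_2$, $Q^2=q^2$, $r=m^2/Q^2$, $\beta=\sqrt{1-4r}$ and $a_s=\alpha_s/4\pi$. Helicities and vector components refer to the rest frame of the pair, where

$$
k_{1,2}=\tfrac Q2\,(1,\pm\beta\,\mathbf n).
$$

We denote by $\sigma_L$ the cross section for a longitudinal $W^+$, summed over the polarizations of the $W^-$. It is the ordinary $W$ pair cross section with the weight $2-5\cos^2\theta^*$, where $\theta^*$ is the decay angle of the $W^+$ relative to its direction of flight. Over the full decay solid angle, this weight averages to 1 for helicity 0 and to 0 for helicity $\pm1$.

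The labels $sm$, $gr$ and $int$ denote the SM term, the pure gravity term and their interference. We work at lowest order in $\kappa$ and in the weak coupling $g$. Until Section 2.3 the quarks form complete massless doublets.

### 2.1 Born Contribution

We write the amplitudes in a form that will survive radiative corrections.

**Graviton exchange.** Conservation of $T^{\mu\nu}$ removes its time components in the pair frame, so

$$
M_{gr}=\mathcal G\;\mathcal T^{ij}\,t^{ij}.\tag{2}
$$

Here $\mathcal T^{ij}$ is the traceless part of $\langle X|T^{ij}_{QCD}|ab\rangle$, which does not depend on $\mathbf n$, and $t^{ij}=\langle W^+W^-|T^{ij}|0\rangle$. Up to multiples of $\delta^{ij}$, the stress tensor of a massive vector gives

$$
t^{ij}=e_1^ie_2^j+b_1^ib_2^j+m^2\epsilon_1^{*i}\epsilon_2^{*j}+(i\leftrightarrow j),
$$

with $\mathbf e_a=k_a^0\boldsymbol\epsilon_a^*-\mathbf k_a\epsilon_a^{0*}$ and $\mathbf b_a=\mathbf k_a\times\boldsymbol\epsilon_a^*$. The longitudinal polarization vectors are exactly

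$$
\epsilon_{aL}^\mu=\frac{k_a^\mu-2r\,q^\mu}{m\beta}.\tag{3}
$$

Let $\boldsymbol\eta$ be the conjugate polarization vector of a transverse boson. The tensors, and the squared norms of their traceless parts, are as follows.

| helicities | $t^{ij}$ | squared norm per state |
|---|---|---|
| $(0,0)$ | $-\frac12Q^2(1+4r)\,n^in^j$ | $Q^4(1+4r)^2/6$ |
| $(0,\pm)$, $(\pm,0)$ | $Q^2\sqrt r\,(n^i\eta^j+\eta^in^j)$ | $2rQ^4$ |
| $(\pm,\mp)$ | $Q^2\eta^i\eta^j$ | $Q^4$ |
| $(\pm,\pm)$ | $-2m^2n^in^j$ | $8r^2Q^4/3$ |

For a massless lepton pair the norms sum to $Q^4/2$. By rotational invariance, the average of $|\mathcal T^{ij}t^{ij}|^2$ over $\mathbf n$ is one fifth of the product of the two squared norms. Including the phase space factor $\beta$, we get

$$
d\sigma^{gr}_L=R_L\,d\sigma^{gr}_{\ell\ell},\qquad R_L=\frac\beta3\,(1+32r+16r^2).\tag{4}
$$

The sum over all helicities gives instead $R=\beta(13+56r+48r^2)/3$, the familiar ratio of graviton partial widths.

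**The SM amplitude.** Let $J^\pm_\mu$ and $J^3_\mu$ be the left-handed quark currents. Then

$$
M_{sm}=\frac{g^2}2\,\epsilon_1^{*\mu}\epsilon_2^{*\nu}\,\Pi_{\mu\nu}+M_s,\qquad
\Pi_{\mu\nu}=i\!\int\! d^4x\,e^{ik_1x}\langle X|T\,J^-_\mu(x)J^+_\nu(0)|ab\rangle ,\tag{5}
$$

where $M_s$ is $s$-channel $\gamma$ and $Z$ exchange. For $u\bar u$ annihilation at Born level,

$$
\Pi^{\mu\nu}=-\bar v\,\gamma^\nu(\not p_1-\not k_1)\gamma^\mu u_L/t ,\qquad t=(p_1-k_1)^2 .
$$

The Dirac equation then gives

$$
k_1^\mu\Pi_{\mu\nu}=2j_\nu,\qquad k_2^\nu\Pi_{\mu\nu}=-2j_\mu,\qquad q\cdot j=0,\tag{6}
$$

with $j_\mu=\langle X|J^3_\mu|ab\rangle$.

Inserting (3) into (5) and using (6), we find

$$
M_{sm}^{00}=\frac{2g^2r}{\beta^2}\,\Pi^{00}+\mathbf V\!\cdot\mathbf n,\qquad
M_{sm}^{0\pm}=\frac{g^2\sqrt r}{\beta}\,\Pi^{0j}\eta^j+\mathbf V'\!\cdot\boldsymbol\eta .\tag{7}
$$

The vectors $\mathbf V$ and $\mathbf V'$ do not depend on $\mathbf n$. They collect $M_s$ and the contact terms $g^2 j\cdot k_2/(m^2\beta^2)$ and $g^2 j\cdot\epsilon_2^*/(m\beta)$. The term $M_s$ has this form because the triple gauge vertex, contracted with a conserved current, points along $\mathbf n$ for helicities $(0,0)$ and along $\boldsymbol\eta$ for $(0,\pm)$.

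**The interference.** We multiply (7) by $M_{gr}^*$ and use $\sum_\pm\eta^{j*}\eta^k=\delta^{jk}-n^jn^k$. The terms containing $\mathbf V$ and $\mathbf V'$ are odd in $\mathbf n$. They cancel in every observable that is even under $\mathbf n\to-\mathbf n$. The remaining terms are

$$
\mathcal G^*g^2m^2\,\mathcal T^{ij*}n^i\left[-\frac{1+4r}{\beta^2}\,n^j\Pi^{00}+\frac2\beta\left(\delta^{jk}-n^jn^k\right)\Pi^{0k}\right].
$$

The second identity in (6), with $j^0=0$, says that $n^k\Pi^{0k}=-\Pi^{00}/\beta$. Therefore

$$
\sum_{\lambda}2\,\mathrm{Re}\,M_{gr}^{0\lambda*}M_{sm}^{0\lambda}
=2g^2m^2\,\mathrm{Re}\,(\mathcal G^*B)+(\text{odd in }\mathbf n),\tag{8}
$$

$$
B=\mathcal T^{ij*}\,n^i\left(n^j\,\Pi^{00}+\frac2\beta\,\Pi^{0j}\right).\tag{9}
$$

Only (2), (5) and (6) were used to reach this result.

To evaluate $B$ at Born level, take $\hat{\mathbf z}$ along $\mathbf p_1$. Put $c=\hat{\mathbf z}\cdot\mathbf n$, $D=1+\beta^2-2\beta c=-4t/Q^2$ and $\ell^i=\bar v\gamma^iu_L$. Then $\boldsymbol\ell\cdot\hat{\mathbf z}=0$, $|\boldsymbol\ell|^2=2Q^2$ and $|\boldsymbol\ell\cdot\mathbf n|^2=Q^2(1-c^2)$. The matrix elements are

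$$
\mathcal T^{ij}=\frac Q4(\ell^i\hat z^j+\hat z^i\ell^j),\qquad
\Pi^{00}=-\frac{2\beta\,\boldsymbol\ell\cdot\mathbf n}{QD},\qquad
\Pi^{0j}=\frac{2\left[(1-\beta c)\ell^j+\beta(\boldsymbol\ell\cdot\mathbf n)\hat z^j\right]}{QD}.
$$

They give

$$
B=\frac{Q^2}{D}(1-\beta c)\left(1-c^2+\frac{2c}\beta\right).
$$

For $d\bar d$ annihilation, $c$ is replaced by $-c$. Since $1-\beta c=(D+4r)/2$, the angular average of $B$ is $Q^2h(r)$, with

$$
h(r)=\frac13+r\left[\frac{3+6\beta^2-\beta^4}{4\beta^3}\ln\frac{1+\beta}{1-\beta}-\frac{3-\beta^2}{2\beta^2}\right].\tag{10}
$$

For $N$ colors, the $q\bar q$ cross sections are

$$
\hat\sigma_L^{int}=\frac{\beta g^2m^2h(r)}{32\pi N}\,\mathrm{Re}\,\mathcal G,\qquad
\hat\sigma_L^{gr}=\frac{R_L|\mathcal G|^2Q^6}{1280\pi N}.\tag{11}
$$

For comparison, two transverse bosons contribute to $\sum M_{gr}^*M_{sm}$ the term

$$
\mathcal G^*g^2Q^4\,\frac{1-c^2}{D}\left[\frac{1+c^2}2+2rc(c-\beta)\right].
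$$

At high energy the unpolarized interference is thus $g^2Q^2\,\mathrm{Re}\,\mathcal G/(96\pi N)$. The longitudinal one is smaller by the factor $r$.

As a check, we summed all helicities and compared with the coefficient $C_1^u$ of [3] in four dimensions. With one common normalization, the sum reproduces both its high energy average, $-s^2/6$, and its residue at $t=0$, $m^4(m^2+s)/2$.

### 2.2 Radiative Corrections

At order $\kappa^2$ the $W$ bosons attach only to the graviton. At order $g^2$ they attach to two charged quark currents, or to one neutral current through the triple gauge vertex. The Higgs boson does not couple to massless quarks. Equations (2) and (5) therefore hold with any number of QCD loops and for any state $X$. The same is true of (4), for every distribution in $q$ and $X$.

It remains to establish (6) beyond Born level. For massless doublets the currents $J^\pm$ and $J^3$ are conserved. They have no gluonic anomaly, because the weak isospin generators are traceless. The equal-time commutator gives

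$$
\partial^\mu\,T\,J^-_\mu(x)J^+_\nu(0)=-2\,\delta^4(x)\,J^3_\nu(0),
$$

up to a c-number Schwinger term that does not contribute to connected amplitudes. Integration by parts in (5) yields the first identity in (6). Exchanging the currents yields the second.

In dimensional regularization we keep the $W$ momenta and polarizations four dimensional and use a $\gamma_5$ prescription that conserves the non-singlet currents. Equation (8) then holds separately for each virtual and real contribution. It is unaffected by mass factorization, whose counterterms are built from lower order terms of the same form.

Let $F$ be any infrared safe measurement function that is even in $\mathbf n$. Jet vetoes and equal cuts on the two bosons, such as $|y_W|<2.5$, are allowed. To all orders in $\alpha_s$, and with no expansion in $m$,

$$
\boxed{\;\sigma^{int}_L[F]=2g^2m^2\,\mathrm{Re}\left(\mathcal G^*K[F]\right),\;}\tag{12}
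$$

$$
K[F]=\sum_{ab}\int dx_1dx_2\,\frac{f_a(x_1)f_b(x_2)}{2\hat s}\sum_X\int d\Phi\;F\,\overline B .
$$

The bar denotes the spin and color sums and averages, and mass factorization is understood.

To conclude that (12) is power suppressed, we must exclude growth of $K$ like $1/r$. The quantity $B$ contains no inverse power of $m$. Hence $K$ is a sum of cut graphs of massless QCD with two extra vector lines of mass $m$. These lines end on the local graviton vertex and have bounded numerators, as in Feynman gauge.

We apply the standard power counting for mass singularities [13]. It states that a pinch surface gives at most logarithms if every jet is joined to the rest of the cut graph by at least two quarks or physically polarized gluons. Additional scalar polarized vector lines do not change the power. Stronger singularities from jets joined only by scalar polarized gluons cancel by the color Ward identities. These identities hold here because $J^\pm$ and $T^{ij}$ are color gauge invariant. The $W$ lines add only the following cases.

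1. A $W$ line cannot be soft, since $k_a\cdot q=Q^2/2$.
2. The two $W$ lines cannot belong to the same jet, since $k_1\cdot k_2\simeq Q^2/2$.
3. If a $W$ line ends inside a jet on the SM side of the cut, it changes a quark flavor there. The graviton side conserves flavor. At least one up-type and one down-type quark line must therefore leave the jet, and the condition above is met.

At each order in $\alpha_s$, $K$ thus grows at most like a power of $\ln r$. In units of the unpolarized interference,

$$
\sigma_L^{int}=O\!\left(r\ln^k r\right),\tag{13}
$$

with $k$ finite at each order. Equation (13) rests on the usual perturbative power counting, as collinear factorization does. The identity (12) is independent of it.

### 2.3 Top Quark Contribution

The top mass breaks (6). For $Q\gg m_t$ the effect is described by Goldstone bosons $\phi^\pm$ with Yukawa coupling $y_t=\sqrt2\,m_t/v$ [10]. Only helicities $(0,0)$ matter at leading power, because the graviton amplitude for $(0,\pm)$ carries a factor $\sqrt r$. We count the bottom density as $O(\alpha_s)$. The leading term is then $gg\to\phi^+\phi^-$ at order $\alpha_sy_t^2$.

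At leading power, weak isospin makes the part of this amplitude that is even in $\mathbf n$ equal to the $gg\to hh$ amplitude. We take the latter from Eqs. (12)–(17) of [12]. Only $J_z=\pm2$ contributes through order $\alpha_s^2$. Indeed, the $J_z=0$ graviton amplitude vanishes at tree level, and the one-loop $J_z=0$ top amplitude is isotropic at leading power.

Let $x=-t/Q^2$, $\bar x=1-x$, $X=\ln x$ and $\bar X=\ln\bar x$. We use six flavors and $\overline{\rm MS}$ couplings, and we remove infrared poles with Catani's operator [14]. Apart from a common color factor and phase, the finite amplitudes are

$$
M_{gr}=\mathcal G\,Q^4x\bar x\,(1+a_sr_g),\qquad
M_{top}=-\frac{\alpha_sy_t^2}{8\pi}\,\frac{A_0+a_sA_1}{x\bar x}.\tag{14}
$$

The one-loop gluon form factor [3, 6] gives $r_g=(35n_f-203C_A)/18$. The other functions are

$$
A_0=x^2(X^2+2i\pi X)+\bar x^2(\bar X^2+2i\pi\bar X),
$$

$$
A_1=\left[(6C_F+\beta_0)L+8C_F\right]A_0-\frac{C_F}{45}B_F-\frac{C_A}{30}B_A,
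$$

where $L=\ln(\mu^2/Q^2)+i\pi$ and $\beta_0=(11C_A-2n_f)/3$. The functions $B_F$ and $B_A$ are given in the appendix. The logarithm of $m_t$ in [12] has canceled against the conversion

$$
m_{t,\rm pole}^2=m_t^2(\mu)\left[1+a_sC_F\left(8+6\ln\frac{\mu^2}{m_t^2}\right)\right].
$$

The angular integral in the interference projects $M_{top}$ onto $x\bar x$. Since $\int_0^1x^2\bar x^2dx=1/30$, the top loop acts as the shift $\mathcal GQ^4\to\mathcal GQ^4+\mathcal C$, with

$$
\mathcal C=-\frac{15\alpha_sy_t^2}{4\pi}\int_0^1dx\,\left[A_0+a_s(A_1-r_gA_0)\right].
$$

This is a ratio of amplitudes with the same infrared singularities, so it does not depend on the subtraction scheme. The integrand is at most logarithmic at the end points. The regions $x,\bar x\lesssim m_t^2/Q^2$, where the high energy expansion fails, give only power corrections.

We have $\int_0^1A_0\,dx=\frac4{27}(1-3\pi i)$. With the integrals of the appendix,

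$$
\boxed{\;
\mathcal C=-\frac{5\alpha_sy_t^2}{9\pi}\Big\{(1-3\pi i)\Big[1+a_s\big((6C_F+\beta_0)L+8C_F-r_g\big)\Big]+a_s\,(C_Fk_F+C_Ak_A)\Big\},\;}\tag{15}
$$

where

$$
k_F=\frac{691}9-\frac{253\pi^2}{15}-24\zeta_3-i\pi\left(\frac{322}3-6\pi^2\right),
$$

$$
k_A=\frac{827}{72}-\frac{333\pi^2}{20}-i\pi\left(\frac{103}{12}+\pi^2\right).
$$

Unitarity checks the sign and normalization of (15). In the same units as $\mathcal C$, the tree level $J=2$ coefficients are $20g_s^2/(3N)$ for color singlet $gg\to q\bar q$ and $10y_t^2$ for $q\bar q\to\phi^+\phi^-$. The intermediate states are the $b_L$ pair and the $t_R$ pair. Each has weight $N/(160\pi)$, the product of the phase space $1/8\pi$, the factor $1/5$ and the norm $N/4$. Hence

$$
2\,\mathrm{Im}\,\mathcal C=2\cdot\frac{20g_s^2}{3N}\cdot10y_t^2\cdot\frac N{160\pi}=\frac{10}3\,\alpha_sy_t^2,
$$

in agreement with the leading term of (15).

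## 3 Kinematical Distributions and Results

Let $S$ be the squared hadronic energy, $\tau=Q^2/S$ and

$$
\Phi_{ab}(\xi)=\int_\xi^1\frac{dx}x\,f_a(x)f_b(\xi/x).
$$

The distributions below are integrated over all directions $\mathbf n$. The numbers quoted are evaluations of the closed formulas; we present no Monte Carlo results.

**Invariant mass distribution.** For massless quarks, (4), (11) and (12) give

$$
\boxed{\;
\frac{d(\sigma_L-\sigma_L^{sm})}{dQ^2}
=\frac{R_L\,|\mathcal G|^2Q^6}{1280\pi NS}\sum_{ab}\int_\tau^1\frac{dz}z\,\Phi_{ab}\!\left(\frac\tau z\right)\Delta_{ab}(z)
+2g^2m^2\,\mathrm{Re}\left(\mathcal G^*\frac{dK}{dQ^2}\right).\;}\tag{16}
$$

The $\Delta_{ab}$ are the spin-2 Drell-Yan coefficient functions, rescaled so that $\Delta_{q\bar q}=\delta(1-z)+O(a_s)$. They are given through order $a_s^2$, for the channels $q\bar q$, $gg$, $qg$, $qq$ and $q_1q_2$, in Eq. (2.27) and Appendix A of [7].

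The first term of (16) is exact in $m$. The second is a power correction by (13), and its Born value is (11). Equation (16) is therefore the complete NNLO excess at leading power. The SM term is a separate calculation, which has been done at NNLO with helicities defined in the laboratory frame [15].

**Ratio to dileptons.** The dilepton interference is also odd in $\mathbf n$ [8]. For any distribution in the pair momentum and the accompanying jets, including the pair rapidity, we obtain

$$
d(\sigma_L-\sigma_L^{sm})=R_L\;d(\sigma_{\ell\ell}-\sigma_{\ell\ell}^{sm})+d\sigma_L^{int},\qquad R_L\to\tfrac13 .\tag{17}
$$

This holds to all orders in $\alpha_s$, with $\ell$ a single lepton flavor. At leading power the ratio of the two excesses does not depend on the parton densities, the QCD scales or the ADD parameters. Any further order computed for dileptons carries over directly.

**Size of the power correction.** In the $q\bar q$ channel at Born level, (11) gives

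$$
\frac{\hat\sigma^{int}_L}{\hat\sigma^{gr}_L}=\rho\;\mathrm{Re}\frac1{\mathcal GQ^4},\qquad \rho=\frac{40\,g^2r\beta\,h(r)}{R_L}.
$$

For $m=80.4$ GeV and $g^2=0.42$ the values are:

| $Q$ (TeV) | $R_L$ | $h$ | $\rho$ |
|---|---|---|---|
| 1 | 0.397 | 0.393 | 0.106 |
| 2 | 0.349 | 0.353 | 0.027 |
| 3 | 0.341 | 0.343 | 0.012 |

For unpolarized pairs the corresponding coefficient tends to $40g^2/13\simeq1.3$. The massless quark terms that we have not evaluated are QCD corrections to the small entries in the last column.

**Top quark term.** Soft emission from the incoming gluons does not depend on the hard amplitude, so the soft-virtual factor of the gravity term [6] applies to the interference. For $N=3$ and $\mu_F=\mu=Q$, the following must be added to (16) and (17):

$$
\frac{d\sigma_L^{top}}{dQ^2}=\frac{Q^2\,\mathrm{Re}(\mathcal G^*\mathcal C)}{3840\pi S}\int_\tau^1\frac{dz}z\,\Phi_{gg}\!\left(\frac\tau z\right)
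\left\{\left[1+a_s(8\zeta_2C_A+2r_g)\right]\delta(1-z)+16a_sC_A\left[\frac{\ln(1-z)}{1-z}\right]_+\right\}.\tag{18}
$$

The same term enters the unpolarized cross section. Its one-loop part is contained numerically in [4]. Equation (18) adds all threshold singular terms of the gluon channel at order $\alpha_s^2y_t^2$.

For $n_f=6$ and $\mu=Q$, (15) becomes

$$
\mathcal C=-\frac{5\alpha_sy_t^2}{9\pi}\left[1-9.42\,i-a_s\,(139.6+637.8\,i)\right].
$$

With $\alpha_s=0.085$, the two-loop term raises the imaginary part by 46% and almost cancels the real part. When $\mathcal G$ is nearly real, the one-loop approximation therefore does not give even the size of this interference reliably. Top mass corrections to (15) could be obtained from the amplitudes of [16].

## 4 Conclusions

We have shown that selecting one longitudinal $W$ makes the interference between graviton exchange and the massless quark SM amplitude proportional to $m_W^2$, at every order in QCD. The ADD excess in this channel, previously accessible only at NLO, is thereby fixed at NNLO at leading power by (16). It is tied to the dilepton excess at all orders by (17). We have also obtained the top Yukawa interference in gluon fusion through two loops in closed form.

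The result has three limits.

1. The interference for two transverse bosons, and hence the full unpolarized signal, is still known only at NLO.
2. At order $\alpha_s^2y_t^2$ we have included only the soft-virtual gluon terms. Hard emission, quark initiated channels and final states with bottom or top quarks are missing at that order.
3. The identity (12) allows symmetric cuts on the bosons, but the first term of (16) is inclusive in their direction. Imposing such cuts at NNLO requires a differential calculation of the graviton term alone.

## 5 Appendix

Below, all polylogarithms have argument $x$ unless another is shown, and $S_{n,p}$ are Nielsen polylogarithms. The two-loop functions in (14) are

$$
B_F=b_F(x)+b_F(\bar x)-630A_0-330\pi^2x\bar x-540\,U,
$$

$$
B_A=b_A(x)+b_A(\bar x)+180A_0+130\pi^2x\bar x+180\,U,
$$

where

$$
U=x\bar x\left[(X+i\pi)(\bar X+i\pi)+xX+\bar x\bar X+i\pi\right]+\tfrac12x^2\bar x^2\left[(X-\bar X)^2+\pi^2\right],
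$$

$$
b_F=x^2W_F+180(1-x^2)(S_{1,2}-i\pi\mathrm{Li}_2)+180x^2(X^3+3i\pi X^2)-30\pi^2X(2x+11x^2),
$$

$$
\begin{aligned}
b_A={}&x^2W_A+60(-7+24x-21x^2+4x^3)(S_{1,2}-i\pi\mathrm{Li}_2)\\
&+30x(2-x+4x^2)(\bar X+i\pi)(X+i\pi)^2\\
&+10\pi^2X(15-42x+42x^2-8x^3)+150\,i\pi^3x^2,
\end{aligned}
$$

$$
W_F=720\,\mathrm{Li}_4-360\,S_{2,2}-360X(\mathrm{Li}_3-\zeta_3)+60\pi^2\mathrm{Li}_2-30X^4-60i\pi X^3-17\pi^4,
$$

$$
\begin{aligned}
W_A={}&-480\,\mathrm{Li}_4+840\,S_{2,2}+(240X-600i\pi)(\mathrm{Li}_3-\zeta_3)+60\pi^2\mathrm{Li}_2\\
&+5X^4-20i\pi X^3+70\pi^2X^2+20i\pi^3X-7\pi^4 .
\end{aligned}
$$

These are the two-loop form factors $F_{\rm box2}$ of [12], Eq. (17), written so that the symmetry $t\leftrightarrow u$ is manifest. The rewriting uses $H_{2,2}=\frac12\mathrm{Li}_2^2-2S_{2,2}$ and

$$
\begin{aligned}
\mathrm{Li}_2(\bar x)&=\zeta_2-X\bar X-\mathrm{Li}_2,\\
S_{1,2}(\bar x)&=\zeta_3-\mathrm{Li}_3+X\,\mathrm{Li}_2+\tfrac12\bar XX^2,\\
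S_{2,2}(\bar x)&=\tfrac14\zeta_4-S_{2,2}+XS_{1,2}+\bar X(\zeta_3-\mathrm{Li}_3+X\,\mathrm{Li}_2)+\tfrac14X^2\bar X^2,\\
\mathrm{Li}_4(\bar x)&=\zeta_4-S_{1,3}+\bar X(\zeta_3-S_{1,2})+\tfrac12\bar X^2(\zeta_2-\mathrm{Li}_2)-\tfrac16X\bar X^3 .
\end{aligned}
$$

The symmetry is not manifest in the published form, so it checks the coefficients. We fixed a few lower weight $C_A$ terms linear in $\bar X+i\pi$ directly from this symmetry and from the cancellation of the leading pole at $s=0$. As a further check, $W_F(1)=W_A(1)=0$.

Write $[f]_n=\int_0^1x^{n-1}f\,dx$, and let $H_n$ and $H_n^{(2)}$ be the harmonic sums of weight one and two. Integration by parts gives

$$
[X^p]_n=\frac{(-1)^pp!}{n^{p+1}},\qquad [\bar X]_n=-\frac{H_n}n,\qquad [\mathrm{Li}_p]_n=\frac{\zeta_p-[\mathrm{Li}_{p-1}]_n}n,
$$

$$
[\bar X^2]_n=\frac{H_n^2+H_n^{(2)}}{n},\qquad
[S_{1,2}]_n=\frac{\zeta_3-\frac12[\bar X^2]_n}n,\qquad
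[S_{2,2}]_n=\frac{\frac14\zeta_4-[S_{1,2}]_n}n .
$$

Further powers of $X$ follow from $[Xf]_n=\partial_n[f]_n$. With all integrals over $0<x<1$, we find

$$
\begin{aligned}
\int x^2W_F&=-40\zeta_3-\frac{130\pi^2}9-\frac{220}{27}+\frac{40}9i\pi,\\
\int(b_F-x^2W_F)&=120\zeta_3+\frac{155\pi^2}3-\frac{1315}9+i\pi\left(\frac{550}3-20\pi^2\right),\\
\int x^2W_A&=-40\zeta_3-\frac{50\pi^2}9+\frac{4570}{81}+i\pi\left(\frac{80\pi^2}9-\frac{1060}{27}\right),\\
\int(b_A-x^2W_A)&=40\zeta_3+\frac{425\pi^2}9-\frac{2045}{18}+i\pi\left(\frac{325}3-\frac{20\pi^2}3\right),\\
\int U&=\frac{11}{54}-\frac{31\pi^2}{180}-\frac{i\pi}9 .
\end{aligned}
$$

Adding the pieces,

$$
\int B_F=160\zeta_3+\frac{1012\pi^2}9-\frac{13820}{27}+i\pi\left(\frac{6440}9-40\pi^2\right),
$$

$$
\int B_A=74\pi^2-\frac{4135}{81}+i\pi\left(\frac{1030}{27}+\frac{40\pi^2}9\right).
$$

The constants in (15) are $k_F=-\frac3{20}\int B_F$ and $k_A=-\frac9{40}\int B_A$.
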